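# Diffusion-induced coil–stretch transition and the sudden growth of flow resistance in two-dimensional curvilinear viscoelastic flows

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of a FENE-P fluid in a wavy channel show a sudden growth of elastic wall friction near the Weissenberg number $\mathrm{Wi}=5$. We prove that the stress diffusivity $\kappa$ included in those equations creates a coil–stretch transition. Its threshold is $\mathrm{Wi}_c=1/\sigma$, where $\sigma>0$ is the principal eigenvalue of a linear tensor operator. For dilute solutions of the coupled equations, the weakly stressed steady state ceases to exist above this threshold.

For flows without separation, $\mathrm{Wi}_c$ is of order $\kappa^{-1/3}$, and we find the exact constant when both walls move. The threshold also diverges as $\kappa\to0$ in the presence of a separation vortex. A geometric bound, valid asymptotically at every Reynolds number, gives $\mathrm{Wi}_c\le(0.538+o(1))\kappa^{-1/3}$ in the simulated channel. Its leading term is $5.38$ at the diffusivity used. For $\kappa=0$, the elastic wall friction is at most a fixed multiple of the mean wall shear rate, at all Reynolds and Weissenberg numbers.

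## 1. Introduction

Polymers stretched along curved streamlines can reorganize a laminar flow and change its resistance. Yatou [1] computed steady FENE-P flows in a sinuous channel and found three regimes, named convective, transition and elastic. At the first transition, $\mathrm{Wi}_{c1}\approx4.5$–$6$, a separation vortex collapses and the elastic wall friction jumps. A balance of magnitudes gave $\tau\propto\mathrm{Re}$ there, but the threshold was only fitted. The stabilizing diffusivity $\kappa=10^{-3}$ was considered harmless on the evidence of parallel flows [2].

Later theories treat small wall corrugations [3] or slender channels [4], and do not yield this threshold. Stress diffusion is now known to distort elastic turbulence [5] and to excite short waves at walls [6]. Closest to our subject, Beneitez, Mrini and Kerswell [7] observed numerically that a tensorial Laplacian with coefficient $10^{-7}$ significantly modifies a Taylor–Couette base flow. They attributed this to curvature, without deriving a threshold.

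Cube-root growth rates are known in other settings. They occur in the screw dynamo [8] and in the Lyapunov exponents of weakly noisy planar Hamiltonian systems [9,10]. Lam and Kurchan [11] formally derived the corresponding second-moment rate on a single invariant torus, and our local rate (5) has the same form. The comparison of a stretching rate with $1/\mathrm{Wi}$ is the classical coil–stretch criterion [12].

Our goal is to establish this mechanism in the wall-bounded viscoelastic problem. The new results are the asymptotics of the tensor boundary value problem, an explicit geometric bound on the threshold, and the resulting transition in the coupled equations.

Section 2 gives the equations, and Sec. 3 develops two tools. Section 4 treats the classification of steady solutions, the flow resistance, the scaling of the threshold, and the flow patterns. Section 5 compares the results with published simulations and lists what remains unproved.

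## 2. Basic equations

Write $G_{ij}=\partial_ju_i$, $z=\operatorname{tr}C$ and $\alpha=1-\beta$. The steady equations of [1] are

$$
\mathrm{Re}\,u\cdot\nabla u=-\nabla p+\beta\Delta u+\nabla\cdot\tau,\qquad \nabla\cdot u=0,\qquad \tau=\frac{\alpha}{\mathrm{Wi}}(fC-I),\tag{1}
$$

$$
\mathrm{Wi}\,\mathcal LC=fC-I,\qquad \mathcal LC=\kappa\Delta C-u\cdot\nabla C+GC+CG^T .\tag{2}
$$

Here $f=K/(1-z/L^2)$ and $K=1-3/L^2>0$. The case $L=\infty$, $f=1$ is the Oldroyd-B model.

A *steady solution* is smooth up to the walls and has $C>0$ and $z<L^2$. Inequalities between symmetric matrices refer to quadratic forms. A *Newtonian flow* is a solution of (1) with $\beta=1$.

### 2.1 Flow geometry and boundary conditions

The domain $D$ is $0<y-A\sin(2\pi x/L_x)<1$, with $A\ne0$. All fields, including $p$, have period $L_x$ in $x$. The area of $D$ is $L_x$. Each wall has length $\ell$ and local radius of curvature $R$.

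The lower wall slides tangentially with speed $1$ and the upper wall with speed $U\in[0,1)$. A smooth solenoidal field with these boundary values is called *admissible*. For $\kappa>0$ we impose $\partial_\nu C=0$, where $\nu$ is the outward normal. This is the natural boundary condition of the Galerkin scheme in [1]. The parameters used there are

$$
U=0,\quad A=\tfrac12,\quad L_x=\pi,\quad \beta=\tfrac12,\quad L^2=10^4,\quad \kappa=10^{-3}.\tag{3}
$$

On a streamline or a wall, let $t=(\cos\varphi,\sin\varphi)$ be the unit tangent and $n=(-\sin\varphi,\cos\varphi)$. The shear rate is $\gamma=t\cdot(G+G^T)n$.

### 2.2 The diffusive term on curved streamlines

Diffusion mixes polymers aligned with slightly different tangents, and so produces transverse extension. Shear then amplifies it. For circular streamlines the leading couplings are

$$
\dot C_{nn}=\frac{2\kappa}{R^2}C_{tt},\qquad \dot C_{tn}=\gamma C_{nn},\qquad \dot C_{tt}=2\gamma C_{tn}.\tag{4}
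$$

This loop grows at the rate $(4\kappa\gamma^2/R^2)^{1/3}$, far above the diffusive rate $\kappa/R^2$.

For a general flow, call a streamline *regular* if it is closed in the periodic domain and $u\neq0$ on it. With $\langle\cdot\rangle$ the time average over one circuit, define

$$
\mu=\Big(4\,\big\langle\gamma/|u|^2\big\rangle^2\,\big\langle|u|^4|\nabla\varphi|^2\big\rangle\Big)^{1/3}.\tag{5}
$$

Let $\mu_*$ be the supremum of $\mu$ over the regular streamlines in $D$.

## 3. Analytical method

### 3.1 The principal eigenvalue

**Lemma 1.** *Let $u$ be admissible and $\kappa>0$. Under the Neumann condition, $\mathcal L$ has an algebraically simple eigenvalue $\sigma=\sigma(u,\kappa)>0$ with an eigenfunction $\Phi>0$ on $\bar D$. Its adjoint has an eigenfunction $\Phi^*>0$ with the same eigenvalue. For $\lambda>\sigma$, the operator $(\lambda-\mathcal L)^{-1}$ exists and preserves nonnegativity.*

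*Proof.* We adapt the tensor maximum principle [13]. Take $\lambda_0>2\max|G|$. By the Lax–Milgram lemma and Schauder estimates, $\mathcal R=(\lambda_0-\mathcal L)^{-1}$ is compact on Hölder continuous symmetric fields. Let $C=\mathcal RH$ with $H\ge0$ and $H\not\equiv0$. Let $\zeta(x)$ be the smaller eigenvalue of $C$.

Suppose that $\zeta$ has a negative minimum, with unit eigenvector $\xi$. Keeping $\xi$ fixed, the scalar $\xi\cdot C\xi$ is minimal at the same point, and there

$$
(\kappa\Delta-u\cdot\nabla)(\xi\cdot C\xi)\le(\lambda_0-2\xi\cdot G\xi)\,\zeta<0 .
$$

This is impossible in the interior and contradicts Hopf's lemma on a wall. Thus $C\ge0$.

The trace satisfies $(\kappa\Delta-u\cdot\nabla)z\le2\lambda_0z$. Hence $z>0$ on $\bar D$, by the strong maximum principle and Hopf's lemma. Near a zero of $\zeta$ the two eigenvalues are therefore distinct, with $\nabla\zeta=\xi\cdot(\nabla C)\xi$ and $\Delta\zeta\le\xi\cdot(\Delta C)\xi$. So $\zeta$ locally satisfies the same inequality and boundary condition as $z$. It follows that $\zeta>0$ on $\bar D$ or $\zeta\equiv0$.

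In the second case $C=z\,e\otimes e$, with $e$ a unit vector perpendicular to $\xi$. Then $0\le\xi\cdot H\xi=-2\kappa z|\nabla e|^2$, so $e$ is constant and $H\xi=0$. This gives $0=e\cdot H\xi=-z\,\xi\cdot Ge$. But the walls are curved translates of one another, so

$$
\int_D\xi\cdot Ge=\pm(1-U)\oint(\xi\cdot t)^2\,ds\ne0 .
$$

Hence $C>0$ on $\bar D$.

By the Krein–Rutman theorem, a compact operator that maps the nonzero elements of a solid cone into its interior has its spectral radius as a positive, algebraically simple eigenvalue, with an interior eigenvector. Write this radius for $\mathcal R$ as $1/(\lambda_0-\sigma)$. The same argument applies to the adjoint, and pairing $\Phi$ with $\Phi^*$ shows that the eigenvalues agree. For $\sigma<\lambda\le\lambda_0$, the series $(\lambda-\mathcal L)^{-1}=\sum_{j\ge0}(\lambda_0-\lambda)^j\mathcal R^{j+1}$ gives the last assertion.

To see that $\sigma>0$, contract $\mathcal L\Phi=\sigma\Phi$ with $\Phi^{-1}$ and integrate:

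$$
2\sigma L_x=\kappa\sum_j\int_D\big|\Phi^{-1/2}(\partial_j\Phi)\Phi^{-1/2}\big|^2 .
$$

If $\sigma=0$, then $\Phi$ is constant and $G\Phi$ is antisymmetric. Thus $u$ is a rigid motion for a constant metric, and $G$ is constant. Periodicity makes $G$ singular, and a singular antisymmetric $2\times2$ matrix vanishes. So $G=0$, contrary to the boundary values. ∎

For any smooth symmetric field $C$, Green's formula reads

$$
\int_D\Phi^*\!:\mathcal LC=\sigma\int_D\Phi^*\!:C+\kappa\int_{\partial D}\Phi^*\!:\partial_\nu C.\tag{6}
$$

It gives two comparison rules for a field $C\ge0$ with $C\not\equiv0$:

- **(L)** If $C$ has compact support in $D$ and $\mathcal LC\ge\lambda C$, then $\sigma\ge\lambda$.
- **(U)** If $\partial_\nu C\ge0$ and $\mathcal LC\le\lambda C$, then $\sigma\le\lambda$.

### 3.2 Expansion in streamline coordinates

Consider a closed band with smooth coordinates $X(\theta,r)$, $\theta\in\mathbb R/\mathbb Z$, in which $u=\Omega(r)\partial_\theta X$. Such coordinates exist near any regular streamline: take the stream function $\psi$ for $r$ and the normalized travel time for $\theta$.

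Following the rescaling of Pinsky and Wihstutz [14], put

$$
\varepsilon=\kappa^{1/3},\qquad P=(\partial_\theta X,\ \varepsilon\,\partial_rX),\qquad q_j=\nabla r\cdot\partial_j(\partial_\theta X),\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$

For symmetric $Z$ define

$$
MZ=\begin{pmatrix}2\Omega'Z_{12}&\Omega'Z_{22}\\ \Omega'Z_{22}&2|q|^2Z_{11}\end{pmatrix},\qquad JZ=N^TZ+ZN .
$$

**Lemma 2.** *Let $C=e^{S(r)/\varepsilon}PZP^T$, with $Z$ and its first two derivatives bounded uniformly in $\varepsilon$. Then $\mathcal LC=e^{S/\varepsilon}PQP^T$, where*

$$
Q=-\Omega\,\partial_\theta Z+\varepsilon\big[MZ+2S'(q\cdot\nabla r)JZ+S'^2|\nabla r|^2Z\big]+O\big(\varepsilon^2(1+|S'|+|S''|)\big).\tag{7}
$$

*On a wall,*

$$
\partial_\nu C=\varepsilon^{-1}e^{S/\varepsilon}P\big[(\partial_\nu S)Z+(q\cdot\nu)JZ+O(\varepsilon)\big]P^T.\tag{8}
$$

*On a regular streamline, $q$ is proportional to $\nabla\varphi$, and*

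$$
\langle q\cdot\nabla r\rangle=0,\qquad 4\Omega'^2\langle|q|^2\rangle=\mu^3.\tag{9}
$$

*Proof.* Differentiating $u(X)=\Omega\,\partial_\theta X$ gives $GP-u\cdot\nabla P=\varepsilon\Omega'PN$. This accounts for the terms containing $\Omega$ and $\Omega'$.

The rows of $P^{-1}$ are $\nabla\theta$ and $\varepsilon^{-1}\nabla r$. Hence $P^{-1}\partial_jP=\varepsilon^{-1}q_jN^T+O(1)$ and $P^{-1}\Delta P=O(\varepsilon^{-1})$. Therefore

$$
P^{-1}\partial_j(PZP^T)P^{-T}=\varepsilon^{-1}q_jJZ+O(1),
$$

$$
P^{-1}\Delta(PZP^T)P^{-T}=2\varepsilon^{-2}|q|^2N^TZN+O(\varepsilon^{-1}).
$$

The product rule now gives (7) and (8).

Differentiating $\partial_\theta X\cdot\nabla r=0$ gives $q=-\partial_\theta\nabla r$. So $q\cdot\nabla r=-\frac12\partial_\theta|\nabla r|^2$ has zero mean.

The product $\Omega'q$ is unchanged by reparametrizing $r$, so take $r=\psi$, with $\nabla\psi=|u|n$. Then $q=|u|^2\nabla\varphi/\Omega$. Write $\partial_\psi X=n/|u|+\varpi u$, with $\varpi$ periodic. Direct differentiation gives

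$$
(u\cdot\nabla-G)\frac{n}{|u|}=-\frac{\gamma}{|u|^2}u,\qquad (u\cdot\nabla-G)\,\partial_\psi X=-\frac{\Omega'}{\Omega}u .
$$

Thus $\Omega'/\Omega=\gamma/|u|^2-u\cdot\nabla\varpi$. Averaging gives $\Omega'/\Omega=\langle\gamma/|u|^2\rangle$, which proves (9). ∎

## 4. Results

### 4.1 Classification of steady solutions

**Theorem 1.** *Let $(u,C)$ be a steady solution with $\kappa>0$, for any $\mathrm{Re}$, $\beta$ and $L$, and let $\sigma=\sigma(u,\kappa)$.*

*(a) If $\mathrm{Wi}\,\sigma<K$, then $C\le(K-\mathrm{Wi}\,\mathcal L)^{-1}I$.*

*(b) In all cases $\max f>\mathrm{Wi}\,\sigma$. Hence an Oldroyd-B solution has $\mathrm{Wi}\,\sigma<1$, and a FENE-P solution has*

$$
\max z>L^2\Big(1-\frac{K}{\mathrm{Wi}\,\sigma}\Big).
$$

*Proof.* Since $(K-\mathrm{Wi}\,\mathcal L)C=I-(f-K)C\le I$, Lemma 1 gives (a). Inserting (2) in (6) gives

$$
\int_D(f-\mathrm{Wi}\,\sigma)\,\Phi^*\!:C=\int_D\operatorname{tr}\Phi^*>0,
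$$

which implies (b). ∎

We therefore define $\mathrm{Wi}_c=1/\sigma$. In a given velocity field, the extension stays bounded as $L\to\infty$ when $\mathrm{Wi}<\mathrm{Wi}_c$. When $\mathrm{Wi}>\mathrm{Wi}_c$, it reaches a finite fraction of $L$.

### 4.2 Growth of flow resistance

#### 4.2.1 Flows without diffusion

**Theorem 2.** *Let $\kappa=0$. For all $\mathrm{Re}$, $\mathrm{Wi}$, $\beta$ and $L$, every steady solution satisfies on each wall*

$$
\oint|\tau_{tn}|\,ds\le\frac{1-\beta}{K}\oint|\gamma|\,ds .\tag{10}
$$

*Proof.* On a wall sliding at constant speed $V$, we have $t\cdot Gt=n\cdot Gn=0$ and $n\cdot Gt=V\partial_s\varphi$. The flow is thus a simple shear in the frame $(t,n)$, as is classical for walls at rest. Equation (2) becomes

$$
\mathrm{Wi}\,V\partial_sC_{nn}+fC_{nn}=1,\qquad \mathrm{Wi}\,V\partial_sC_{tn}+fC_{tn}=\mathrm{Wi}\,\gamma\,C_{nn}.
$$

Evaluating the first equation at a maximum gives $0<C_{nn}\le1/K$. Multiply the second by $\operatorname{sign}C_{tn}$ and integrate over a period. The derivative term drops out, leaving (10). ∎

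For the geometry and fluid in (3), $\gamma=\partial_nu_t+V\partial_s\varphi$ and $\oint|\partial_s\varphi|\,ds=\pi$. The average elastic and viscous wall frictions of [1] would therefore satisfy

$$
|\tau_{ewf}|\le(\tau_{vwf}+0.21)/K
$$

in the absence of diffusion. The fit reported in [1] gives $\tau_{ewf}\approx8.9$ at $\mathrm{Re}=200$. Without diffusion, that would require a mean wall velocity gradient above $17$, in a channel of unit width driven at unit speed.

#### 4.2.2 Flows with diffusion

Let $E=(G+G^T)/2$. The power supplied by the walls is

$$
2\beta\int_D|E|^2+\Pi_e,\qquad \Pi_e=\int_D\tau:G .
$$

For $U=0$ this power equals the total friction on the moving wall, and $\Pi_e$ is the part dissipated by the polymers.

Call a Newtonian flow *nondegenerate* if the steady Navier–Stokes operator linearized about it is invertible. At small $\mathrm{Re}$ the Newtonian flow is unique and nondegenerate.

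**Theorem 3.** *Fix $\kappa>0$ and $\mathrm{Re}\ge0$.*

*(a) Let $u_0$ be a nondegenerate Newtonian flow and $\mathrm{Wi}\,\sigma(u_0,\kappa)<1$. For small $\alpha$ and $1/L$, there is a steady solution with $u=u_0+O(\alpha)$ and $\Pi_e=O(\alpha)$, uniformly in $L$.*

*(b) Suppose $\mathrm{Wi}\,\sigma(u_0,\kappa)>1$ for every Newtonian flow $u_0$. There is $c_0>0$ such that, for small $\alpha>0$ and $1/L$, every steady solution has*

$$
\Pi_e\ge c_0\min(1,\alpha L^2).\tag{11}
$$

*(c) Fix $m=\alpha L^2\in(0,\infty]$ and a nondegenerate $u_0$, with eigenvalue $\sigma$ and $\int_D\Phi^*\!:\Phi=1$. Near $(u,\alpha C,\mathrm{Wi},\alpha)=(u_0,0,1/\sigma,0)$, the steady solutions have $\alpha C=\rho\Phi+O(\alpha+\rho^2)$. They correspond to the small positive roots of*

$$
\Big(\sigma-\frac1{\mathrm{Wi}}\Big)\rho-\big(a+o(1)\big)\rho^2+\big(b+o(1)\big)\alpha=0,\tag{12}
$$

*where $b=\sigma\int_D\operatorname{tr}\Phi^*>0$ and*

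$$
a=\frac{\sigma}{m}\int_D(\operatorname{tr}\Phi)\,\Phi^*\!:\Phi-\int_D\Phi^*\!:\big(G_v\Phi+\Phi G_v^T-v\cdot\nabla\Phi\big).
$$

*Here $v$, with gradient $G_v$, solves the Navier–Stokes equations linearized about $u_0$, with force $\sigma\nabla\cdot\Phi$ and zero wall velocity.*

Across the threshold, the elastic dissipation thus grows by at least a factor of order $\min(1/\alpha,L^2)$.

*Proof of (a).* At $\alpha=L^{-2}=0$ the equations are solved by $u_0$ and $C=(1-\mathrm{Wi}\,\mathcal L)^{-1}I>0$. The Jacobian is block triangular, with invertible diagonal blocks. The implicit function theorem in Hölder spaces gives the claim.

*Proof of (b).* Suppose instead that a sequence of solutions has $\alpha\to0$, $1/L\to0$ and $\Pi_e=o(\min(1,\alpha L^2))$. Constants $c$ are independent of the sequence. Put $w=\log(f/K)$, and omit the terms containing $w$ if $L=\infty$.

Multiplying the trace of (2) by $f$ and integrating gives

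$$
\Pi_e=\frac{\alpha}{2\mathrm{Wi}^2}\int_D\big[f(fz-2)+\kappa\,\mathrm{Wi}\,KL^2|\nabla w|^2\big].\tag{13}
$$

For large $L$ we have $f(fz-2)\ge\frac12f^2z-4$. Also $0\le Kw\le f-K=fz/L^2$ and $z<L^2$. Therefore

$$
\int_Df^2z+L^2\|w\|_{H^1}^2\le c\,(1+\Pi_e/\alpha).
$$

With $Y=1+\int_Dz$, it follows that

$$
\alpha Y\to0,\qquad \|f-1\|_2\to0,\qquad (1+\alpha L^2)\|w\|_{H^1}^2\to0 .
$$

The set where $f$ is large carries little stress. By the Sobolev and Trudinger inequalities,

$$
\int_{\{f>2K\}}(\alpha fz)^2\le c(\alpha L^2)^2\int_Dw^4e^{2w}\le c\big(\alpha L^2\|w\|_{H^1}^2\big)^2\to0 .
$$

Next, testing (2) with $C$ gives

$$
\kappa\|\nabla C\|_2^2\le2\|G\|_2\|C\|_4^2+Y/\mathrm{Wi}.
$$

We use the Gagliardo–Nirenberg inequalities $\|C\|_4\le c\|C\|_1^{1/4}\|C\|_{H^1}^{3/4}$ and $\|C\|_2\le c\|C\|_1^{1/2}\|C\|_{H^1}^{1/2}$. They yield

$$
\|C\|_{H^1}\le c(1+\|G\|_2^2)Y,\qquad \|C\|_2\le c(1+\|G\|_2)Y .
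$$

Splitting $D$ at $f=2K$, we obtain $\|\tau\|_2=o(1)(1+\|G\|_2)$.

Since the wall data are tangential, Hopf's extension [15] gives the standard estimate $\|u\|_{H^1}\le c(1+\|\tau\|_2)$ at any fixed $\mathrm{Re}$. Hence $u$ is bounded in $H^1$ and $\|\tau\|_2\to0$.

Along a subsequence, $u$ converges weakly in $H^1$ to a Newtonian flow $u_0$, which is smooth by elliptic regularity. Moreover, $C/Y\to\hat C\ge0$ in mean square and $1/Y\to y\ge0$, with $y+\int_D\operatorname{tr}\hat C=1$. Divide (2) by $Y$, test it with the adjoint eigenfunction of $u_0$, and pass to the limit:

$$
\big(1-\mathrm{Wi}\,\sigma(u_0,\kappa)\big)\int_D\Phi^*\!:\hat C=y\int_D\operatorname{tr}\Phi^* .
$$

The left side is nonpositive and the right side is nonnegative. So $\hat C=0$ and $y=0$, a contradiction.

*Proof of (c).* Put $B=\alpha C$ and $\lambda=1/\mathrm{Wi}$. The elastic force is $\lambda\nabla\cdot(fB)$, and (2) becomes

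$$
\mathcal LB=\lambda(fB-\alpha I),\qquad f=\frac{1-3\alpha/m}{1-\operatorname{tr}B/m}.
$$

By nondegeneracy, (1) determines $u$ smoothly in terms of $(B,\lambda,\alpha)$. Since $\sigma$ is simple, Lyapunov–Schmidt reduction gives $B=\rho\Phi+O(\alpha+\rho^2)$, with $\rho=\int_D\Phi^*\!:B$. One smooth scalar equation remains, obtained by pairing with $\Phi^*$.

At $\alpha=0$ its linear term is $(\sigma-\lambda)\rho$. At $\lambda=\sigma$, inserting $u=u_0+\rho v+O(\rho^2)$ and $f=1+\rho\operatorname{tr}\Phi/m+O(\rho^2)$ gives the quadratic term $-a\rho^2$. The derivative with respect to $\alpha$ at the base point is $b$. This proves (12).

If $B>0$, then $\rho>0$. Conversely, a small positive root has $\alpha=o(\rho)$, so $B=\rho(\Phi+o(1))>0$. ∎

Equation (12) allows two kinds of onset.

- If $a>0$, the stress has a kink as $\alpha\to0$, with $\rho\simeq\max(0,\sigma-1/\mathrm{Wi})/a$.
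- If $a<0$, the weakly stressed branch turns back at $1/\mathrm{Wi}-\sigma\simeq2\sqrt{|a|b\alpha}$, where $\rho=O(\sqrt\alpha)$. Beyond this point, a neighbourhood of size independent of $\alpha$ contains no steady solution. The state must then change discontinuously.

### 4.3 Scaling of the critical Weissenberg number

Call $u$ *attached* if it does not vanish in $D$ and, when $U=0$, its shear rate does not vanish on the upper wall.

**Theorem 4.** *Let $u$ be admissible and let $\kappa\to0$.*

*(a) $\liminf\kappa^{-1/3}\sigma\ge\mu_*$.*

*(b) If $u$ is attached and $U>0$, then $\lim\kappa^{-1/3}\sigma=\mu_*$.*

*(c) If $u$ is attached and $U=0$, then $c_1\kappa^{1/3}\le\sigma\le c_2\kappa^{1/3}$ for some $c_1,c_2>0$.*

*(d) If $u$ has no hyperbolic stagnation point, then $\sigma\to0$.*

On a wall at rest $G$ is nilpotent, so separation points there are not hyperbolic. Part (d) therefore covers a single separation vortex on the upper wall, as described in [1].

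*Proof of (a).* Choose a band $|r-r_0|\le\delta$ of regular streamlines with $\mu>0$. Set

$$
S=-\frac1{\delta^2-(r-r_0)^2},\qquad Z_0=\begin{pmatrix}2\Omega'^2&\mu\Omega'\\ \mu\Omega'&\mu^2\end{pmatrix}.
$$

Then $Z_0>0$, and (9) gives $\langle M\rangle Z_0=\mu Z_0$. Also $|S'|+|S''|\le c(1+S'^2)$.

Since $|S'|\to\infty$ at the edges of the band, near the edges we have

$$
2S'(q\cdot\nabla r)JZ_0+\tfrac12S'^2|\nabla r|^2Z_0\ge0 .
$$

Let $\chi(r)\in[0,1]$ be smooth, compactly supported in the open band, and equal to $1$ wherever this inequality fails. By (9), there is a smooth periodic solution $Z_1$ of

$$
\Omega\,\partial_\theta Z_1=(M-\langle M\rangle)Z_0+2\chi S'(q\cdot\nabla r)JZ_0 .
$$

For $Z=Z_0+\varepsilon Z_1$ and small $\varepsilon$, (7) gives

$$
Q\ge\varepsilon\big(\mu+\tfrac12S'^2|\nabla r|^2\big)Z_0-c\,\varepsilon^2(1+S'^2)I\ge(\varepsilon\min\mu-c'\varepsilon^2)Z .
$$

The field $C=e^{S/\varepsilon}PZP^T\ge0$ extends smoothly by zero. Rule (L) gives $\sigma\ge\varepsilon\min\mu-c'\varepsilon^2$. Let $\varepsilon\to0$, then $\delta\to0$, and take the supremum over streamlines.

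*Proof of (b).* The stream function has no critical point, so $\bar D$ is a single band with $\Omega\neq0$. Each wall has constant nonzero speed, so $|u|\partial_n\varphi=n\cdot Gn=0$ there. Hence $q\cdot\nu=0$ on both walls.

For $\hat\mu>\mu_*$ and small $\delta>0$, take

$$
Z_0=\begin{pmatrix}2\Omega'^2+\delta&\hat\mu\Omega'\\ \hat\mu\Omega'&\hat\mu^2\end{pmatrix}>0 .
$$

It satisfies

$$
\hat\mu Z_0-\langle M\rangle Z_0=\operatorname{diag}\big(\hat\mu\delta,\ \hat\mu^3-\mu^3-2\delta\langle|q|^2\rangle\big)>0 .
$$

Let $Z=Z_0+\varepsilon Z_1$, where $\Omega\,\partial_\theta Z_1=(M-\langle M\rangle)Z_0$. Let $S=\eta(r-r_0)^2$, with $r_0$ an interior value and $\eta>0$ small and fixed. For small $\varepsilon$, (7) gives $Q\le\varepsilon\hat\mu Z$ and (8) gives $\partial_\nu C\ge0$. Rule (U) yields $\sigma\le\varepsilon\hat\mu$. Together with (a), this proves (b).

*Proof of (c).* Normalize $\psi=0$ on the upper wall. Near that wall, $|\psi|$ is the squared distance to it times a smooth positive function. So $r=|\psi|^{1/2}$ is smooth on $\bar D$ and has no critical point.

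The field $u/r$ is smooth and nowhere zero. Its normalized travel time $\theta$ completes a coordinate system on $\bar D$, with $\Omega(0)=0$ and $\Omega'(0)\ne0$.

Take $Z=I$, and choose a smooth $S(r)$ with $\partial_\nu S>\max|q|$ on both walls. Then (8) gives $\partial_\nu C\ge0$, and (7) gives $Q\le c_2\varepsilon I$. Rule (U) proves the upper bound. Streamlines near the upper wall are curved and have $\Omega'\ne0$. Thus $\mu_*>0$, and (a) proves the lower bound.

*Proof of (d).* The statement parallels the anti-fast-dynamo theorem [16]. Let $F_t$ be the flow map of $u$. By recurrence and the Poincaré–Bendixson theorem, every ergodic invariant measure is carried by a stagnation point or a closed orbit.

The Lyapunov exponents vanish at a nonhyperbolic stagnation point. They also vanish on a closed orbit, because $u$ is a neutral direction and $\det DF_t=1$. By the semi-uniform subadditive ergodic theorem [17], $\lim t^{-1}\log\max|DF_t|$ is the supremum of the top exponents of the ergodic measures. It is therefore zero.

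Given $\lambda>0$, choose $T$ with $e^{-\lambda T}\max|DF_T|^2\le\frac12$, and put

$$
W=\int_0^Te^{-\lambda t}\,(DF_t\,DF_t^T)\circ F_{-t}\,dt>0 .
$$

If $\mathcal L_0$ denotes $\mathcal L$ at $\kappa=0$, the integrand is $e^{t(\mathcal L_0-\lambda)}I$. Hence $(\lambda-\mathcal L_0)W\ge\frac12I$.

It remains to adjust the boundary derivative. Let $d$ be the distance to the walls and $h=\exp(k\delta\chi(d/\delta))$, where $\chi$ is smooth and compactly supported with $\chi'(0)=-1$. For large $k$,

$$
\partial_\nu(hW)=h(kW+\partial_\nu W)\ge0 .
$$

Since $u\cdot\nabla d=O(d)$, we have $u\cdot\nabla\log h=O(k\delta)$. Fix $\delta$ so small that $(\lambda-\mathcal L_0)(hW)\ge hI/4$. Then $(\lambda-\mathcal L)(hW)\ge0$ for small $\kappa$, and rule (U) gives $\sigma\le\lambda$. ∎

The constants in the proof of (a) involve only finitely many derivatives of $u$ on one band. Consider any family of steady solutions, at any $\beta$ and $\mathrm{Re}$, whose velocities converge smoothly near a regular streamline with $\mu>0$. By Theorem 1(b), it satisfies $\max f\ge(\mu-o(1))\,\kappa^{1/3}\mathrm{Wi}$.

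For Newtonian flows, the threshold can be bounded without knowing the velocity field.

**Corollary.** *Let $U=0$. Every Newtonian flow, at every Reynolds number and with or without separation, satisfies*

$$
\limsup_{\kappa\to0}\ \kappa^{1/3}\,\mathrm{Wi}_c\le\Big(\frac{4\ell}{L_x^2}\oint\frac{ds}{R^2}\Big)^{-1/3}.\tag{14}
$$

*Proof.* On the lower wall $|u|=1$ and $|\nabla\varphi|^2=R^{-2}$. Nearby streamlines are regular, so by continuity

$$
\mu_*^3\ge\frac{4\langle\gamma\rangle^2}{\ell}\oint\frac{ds}{R^2},
$$

with the average taken on that wall. The energy balance gives $\ell\,|\langle\gamma\rangle|=2\int_D|E|^2$.

With $\omega$ the vorticity, $2|E|^2=\omega^2+2\nabla\cdot(u\cdot\nabla u)$. The last term integrates to a multiple of $\oint\partial_s\varphi\,ds=0$. Stokes' theorem gives $|\int_D\omega|=\ell$, so $\int_D\omega^2\ge\ell^2/L_x$. Thus $|\langle\gamma\rangle|\ge\ell/L_x$, and Theorem 4(a) gives (14). ∎

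For the channel in (3), let $\mathsf E=1.3506$ and $\mathsf K=1.8541$ be the complete elliptic integrals of modulus $1/\sqrt2$. Then

$$
\ell=2\sqrt2\,\mathsf E=3.820,\qquad \oint\frac{ds}{R^2}=4\sqrt2\Big(\mathsf E-\frac{\mathsf K}{3}\Big)=4.144 .
$$

The right side of (14) is $0.538$, to three figures.

### 4.4 Contribution of the elastic force to the flow pattern

This subsection is a formal interpretation and is not used in any proof.

To leading order, the tensors in Lemma 2 have the form $g(\psi)\,u\otimes u$ when $Z$ is independent of $\theta$. As Renardy observed [18], such a stress exerts a force of the same form as inertia. Equation (1) becomes

$$
\big(\mathrm{Re}-g(\psi)\big)\,u\cdot\nabla u=-\nabla p+\beta\Delta u .
$$

As $g$ grows above the threshold, this suggests three regimes.

1. For $g\ll\mathrm{Re}$, inertia produces a separation vortex.
2. For $g\approx\mathrm{Re}$, the flow resembles Stokes flow and the vortex is lost.
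3. For $g\gg\mathrm{Re}$, the effective Reynolds number is negative. Changing its sign amounts to $(u,p)\to(-u,-p)$, so the vortex returns with the pressure reversed.

This is the sequence found in [1], where the vortex returns in a region of low pressure.

With $g=\mathrm{Re}$, $\int_D|u|^2\approx L_x/3$ and $\mathrm{Wi}\approx5.4$, Eq. (13) gives a mean friction $\Pi_e/\ell\approx0.025\,\mathrm{Re}$. The slope fitted in [1] is $0.041$.

## 5. Discussion and concluding remarks

At $\kappa=10^{-3}$, the leading term of (14) is $5.38$, with no adjustable constant. The transitions reported in [1] lie near $5.15$, $5.55$ and $6.05$ for $\mathrm{Re}=200$, $400$ and $800$. The change of slope at $\mathrm{Re}=0$ and the jump for $\mathrm{Re}\gtrsim70$ resemble the two cases of (12). Together with Theorem 2, this is strong evidence that the reported growth of resistance is caused by the artificial diffusivity.

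This identification is not itself a theorem, and four points remain open.

- Theorem 3 concerns dilute solutions, whereas [1] has $\beta=\frac12$. Theorems 1 and 2 hold for every $\beta$.
- Equation (14) is an asymptotic upper bound on the onset of stretching. We have not bounded its corrections at $\kappa=10^{-3}$.
- With a wall at rest we obtain the order of $\mathrm{Wi}_c$ for attached flows, but not its constant. For separated flows we prove only (14) and, without saddles, $\mathrm{Wi}_c\to\infty$. The exponent may then be smaller than $1/3$.
- We have not determined the sign of $a$ as a function of $\mathrm{Re}$.

The scaling can be tested directly. For an attached flow, dividing $\kappa$ by $8$ should roughly double the onset Weissenberg number.

The results also indicate how small an artificial diffusivity must be on curved streamlines. The relevant group is $4\kappa\gamma^2\mathrm{Wi}^3/R^2$, which is much larger than $\kappa\,\mathrm{Wi}/R^2$. At the inner cylinder in [7], $\gamma=1.6$, $R=1/3$, $\mathrm{Wi}=20$ and $\kappa=10^{-7}$, so the two groups are about $0.07$ and $2\times10^{-5}$. This is consistent with the sensitivity seen there. The componentwise Laplacian adopted in [7] removes exactly the first coupling in (4).

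In summary, shear, curvature and stress diffusion together produce a coil–stretch transition in steady flows that have no exponential stretching of their own. In dilute solutions it ends the weakly stressed steady state and forces a large elastic dissipation. Its threshold tends to infinity as the diffusivity is removed.
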